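\documentclass{siamltex}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{{\mathscr D}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{On the reconstruction of polygonal inclusions in the conductivity
problem from two Cauchy data pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two suitable pairs of boundary currents and voltages are known to determine a
conductive polygon within a homogeneous planar body. We show how to compute
the polygon from these data. The method needs no initial guess and no
convexity, and it also finds the number of vertices and the conductivity.
Let $\ell$ be a lower bound for the edge lengths and for the deviation of the
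angles from $\pi$, and let $\delta$ be the noise level. For $\delta$ below an
explicit threshold the error is at most $\exp(\ell^{-M})\,\delta$, and the
work consists of $O(|\log\delta|)$ forward problems and a number of operations
that is polynomial in $1/\ell$ and $|\log\delta|$. In particular, the Lipschitz
constant of the inverse problem is singly exponential in a power of $1/\ell$.
A factor $\exp(c/\ell)$ cannot be avoided.
\end{abstract}

\begin{AMS}
{\sc 35R30, 35J25, 30B40, 65N21}
\end{AMS}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A basic task in electrical impedance tomography is to find an inclusion in a
homogeneous body from the voltages that are generated by very few boundary
currents. Polygons have long served as the test case. Friedman and
Isakov~\cite{FrIs89} and Barcel\'o, Fabes, and Seo~\cite{BFS94} proved that one
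Cauchy pair determines a convex polygon, under a condition on its position or
on the current, respectively. Seo~\cite{Seo96} showed that two suitable pairs
determine every polygon.

Stability estimates came much later. Those of Liu and Tsou~\cite{LiTs20} for
convex polygons and one measurement are logarithmic; see \cite{Tsou26} for
convex polyhedra. With infinitely many measurements, Lipschitz stability is due
to Beretta and Francini~\cite{BeFr22}, and to Dai~\cite{Dai26} when the
conductivity is unknown, too. Hanke identified the shape derivative of a
polygonal inclusion in \cite{Hank24a} and used it in \cite{Hank24b} to prove
that Seo's two pairs suffice for Lipschitz stability, when the conductivity and
the number of vertices are given. His argument rests on compactness and yields
no bound for the constant.

These results do not tell how to find the polygon. Direct methods for finitely
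many measurements, like Ikehata's enclosure method~\cite{Ikeh00} or the convex
source support~\cite{HHR08}, recover convex sets only. Iterations that employ
the shape derivative~\cite{HeRu98,BMPS18} are local, and the radius of
convergence provided by the general theory~\cite{HQS12} shrinks as the
Lipschitz constant grows. Alberti and Santacesaria~\cite{AlSa22} obtain an
initial guess by searching a lattice of parameters, but the size of this
lattice is exponential in the number of unknowns. The difficulty for a direct
approach is that the exterior potential continues analytically across every
edge. A continuation of the data therefore does not notice the edges, and
behind them it may run into singularities which are not vertices.

In this paper we give a globally convergent method for arbitrary polygons. It
uses Seo's two currents, recovers the number of vertices and the conductivity
as well, and its error is proportional to the noise level. The work is
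polynomial in the reciprocal size of the smallest feature of the polygon. As a
consequence the Lipschitz constant of \cite{Hank24b} is at most exponential in
a power of this quantity. We are not aware of an earlier method with such
guarantees for nonconvex polygons, nor of an earlier bound for the constant in
the case of two measurements.

The method has two stages. The first one walks around the polygon. At each
vertex it computes the direction of the next edge from the two leading singular
terms of the potentials, and then it follows this edge from outside up to the
next singularity. The part of the boundary that has been found certifies a
region where the data may safely be continued. The second stage is a
Newton-type iteration which keeps only the singular part of the shape
derivative from \cite{Hank24a}. Its radius of convergence is polynomially
small, in spite of the exponential ill-conditioning.

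Several ingredients are taken from earlier work. The vertices are detected as
singularities of the exterior potential, as in \cite{FrIs89,Ikeh00}. The
observation that two currents excite both leading singular terms is Seo's. We
make it quantitative by means of quasiconformal maps, following Alessandrini
and Nesi~\cite{AlNe01}. For the continuation we use a chain of disks as in
Henrici~\cite{Henr66}. Our aim is a theorem and not a tuned implementation: the
exponents in our bounds are not optimized, and some constants, all independent
of the feature size, come from compactness arguments.

The paper is organized as follows. Section~\ref{Sec:result} specifies the
problem and states the result. Section~\ref{Sec:forward} provides estimates for
the potentials near the vertices, and Section~\ref{Sec:continuation} deals with
the continuation of the data. The two stages of the method are the subject of
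Sections~\ref{Sec:tracing} and \ref{Sec:Newton}. In the last section we show
that an exponentially large constant is inevitable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The inverse problem and its solution}
\label{Sec:result}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\Omega$ be a simply connected domain with smooth boundary, scaled so as to
lie in the unit disk of $\C$. The inclusion $\D$ is the interior of a simple
closed polygonal curve in $\Omega$. Its vertices $x_1,\dots,x_n$ are numbered
counterclockwise, and $\pi-\omega_i$ is the interior angle at $x_i$. Points
outside $\overline\D$ will be called \emph{exterior}. With $\sigma=k$ in $\D$
and $\sigma=1$ elsewhere, a current $f\in L^2(\partial\Omega)$ of mean zero
generates the potential $u\in H^1(\Omega)$ given by
\begin{equation}\label{eq:pde}
   \nabla\cdot(\sigma\nabla u)=0 \ \text{ in $\Omega$}\,,\qquad
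   \frac{\partial u}{\partial\nu}=f \ \text{ on $\partial\Omega$}\,,\qquad
   \int_{\partial\Omega}u\rmd s=0\,.
\end{equation}
We fix two linearly independent currents $f_1,f_2$ which satisfy Seo's
condition:
\begin{equation}\label{eq:Seo}
\parbox{0.8\textwidth}{for every real linear combination $f$ of $f_1$ and
$f_2$ the curve $\partial\Omega$ consists of two arcs, with $f\geq0$ on one and
$f\leq0$ on the other.}
\end{equation}
On the unit circle $\cos\theta$ and $\sin\theta$ are such a pair. The data are
the two voltages
\[
   \Lambda(\D,k)=(u_1,u_2)|_{\partial\Omega}\in L^2(\partial\Omega)^2 .
\]

Fix $L\geq2$. For $0<\ell\leq1/2$ let $\A_\ell$ be the set of all $(\D,k)$ with
the following properties:
\begin{itemize}
\item[(i)] $1/L\leq k\leq L$, \ $|k-1|\geq1/L$, \ and \
$\dist(\D,\partial\Omega)\geq1/L$;
\item[(ii)] any two points $x,y\in\partial\D$ are joined by a boundary arc of
length at most $L|x-y|$;
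\item[(iii)] all edges have length at least $\ell$, and $|\omega_i|\geq\ell$
for all $i$.
\end{itemize}
Every polygonal inclusion with $0<k\neq1$ belongs to such a class. By (ii) the
perimeter is at most $4L$, so that $n\leq4L/\ell$. The number $n$ is not
assumed to be known.

Throughout, $c$ and $C$ denote positive constants which depend only on
$\Omega$, $f_1$, $f_2$, and $L$, and which may change from line to line. Since
$\ell\leq1/2$, constant factors can be absorbed by powers $\ell^{\pm C}$. By an
\emph{operation} we mean a comparison, an arithmetic operation, or the
evaluation of an elementary function, carried out exactly.

\begin{theorem}\label{Thm:main}
There are a constant $M$ and an algorithm, both depending only on $\Omega$,
$f_1$, $f_2$, and $L$, with the following properties. Let $(\D,k)\in\A_\ell$
and $N=\ell^{-M}$, and assume that
\[
   \|y^\delta-\Lambda(\D,k)\|_{L^2(\partial\Omega)^2}\leq\delta\,,\qquad
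   0<\delta\leq e^{-N}.
\]
Given $\ell$, $\delta$, and $y^\delta$, the algorithm returns a number $\wh k$
and a polygon with the same number of vertices as $\D$, such that, after a
cyclic renumbering,
\begin{equation}\label{eq:main}
   \max_i|\wh x_i-x_i|+|\wh k-k|\ \leq\ e^{N}\delta\,.
\end{equation}
It uses at most $N$ linear functionals of $y^\delta$, solves \eqref{eq:pde}
for at most $\lceil\log_2(1/\delta)\rceil$ polygons, and needs
$O(N|\log\delta|)$ further operations.
\end{theorem}

The proof occupies Sections~\ref{Sec:forward} to \ref{Sec:Newton}. We record
the implication for stability, with $d_H$ denoting the Hausdorff distance.

\begin{corollary}\label{Cor:Lipschitz}
There is a constant $M'$ such that all $(\D,k),(\wt\D,\wt k)\in\A_\ell$ satisfy
\[
   d_H(\partial\D,\partial\wt\D)+|k-\wt k|\ \leq\
   \exp(\ell^{-M'})\,
   \|\Lambda(\D,k)-\Lambda(\wt\D,\wt k)\|_{L^2(\partial\Omega)^2}\,.
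\]
\end{corollary}

\begin{proof}
Let $\delta$ be any number greater than the norm on the right. If
$\delta\leq e^{-N}$, then $y^\delta=\Lambda(\D,k)$ is an admissible input for
both inclusions. The output satisfies \eqref{eq:main} for both, so the
left-hand side is at most $2e^N\delta$. Otherwise it is at most
$2+L\leq(2+L)e^N\delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complex potential of a polygonal inclusion}
\label{Sec:forward}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
From now on let $(\D,k)\in\A_\ell$. For $f=\xi_1f_1+\xi_2f_2$ with a real unit
vector $\xi$ we introduce the stream function $v$ and the complex potential
$\Psi$ by
\[
   \nabla v=\sigma\,(-\partial_2u,\partial_1u)\,,\qquad
   \int_{\partial\Omega}v\rmd s=0\,,\qquad \Psi=u+iv\,.
\]
On $\partial\Omega$ the function $v$ is a primitive of $f$, and hence known.
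The function $\Psi$ is holomorphic in $\Omega\setminus\overline\D$, and
$u+iv/k$ is holomorphic in $\D$. Accordingly, $\Psi$ is $L$-quasiregular.

We use Meyers' estimate~\cite{Meye63} in the following form. There is $p>2$
such that the solution of $\nabla\cdot(\sigma\nabla u)=\nabla\cdot F$ with the
boundary conditions of \eqref{eq:pde} satisfies
\begin{equation}\label{eq:Meyers}
   \|u\|_{W^{1,p}(\Omega)}\leq
   C\bigl(\|F\|_{L^p(\Omega)}+\|f\|_{L^2(\partial\Omega)}\bigr)\,,
\end{equation}
whenever $\sigma$ is a symmetric matrix function with eigenvalues in
$[1/(2L),2L]$, and $\sigma=1$ and $F=0$ within distance $1/(2L)$ of
$\partial\Omega$. In particular, $\Psi$ is uniformly bounded in
$C^\alpha(\overline\Omega)$, where $\alpha=1-2/p$.

\begin{lemma}\label{Lem:qc}
The map $\Psi$ is injective. For $x\in\overline\D$ and $0<\rho\leq1/(4L)$ there
holds
\[
   \osc_{B(x,2\rho)}\Psi\leq C\osc_{B(x,\rho)}\Psi\,,\qquad
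   \osc_{B(x,\rho)}\Psi\geq c\rho^C .
\]
\end{lemma}

\begin{proof}
See \cite{AIM09} for the standard facts about quasiregular maps, and
\cite{AlNe01} for results of this type. By Stoilow's factorization
$\Psi=g\circ\chi$, where $\chi$ maps $\Omega$ quasiconformally onto a
horizontal strip and $g$ is holomorphic. We can assume that $\chi$ sends the
end points of the two arcs in \eqref{eq:Seo} to $\pm\infty$, in such a way that
the bounded harmonic function $\operatorname{Im}g$ is nondecreasing along both
boundary lines. It is not constant along them. The Poisson formula therefore
gives $\operatorname{Im}g'>0$, and since the strip is convex, $g$ is injective.

The first inequality is the local quasisymmetry of the quasiconformal map
$\Psi$. The second one follows by iterating the first, once it is known for
$\rho=1/(4L)$. If it were false for this radius, a sequence of such maps would
converge uniformly, and weakly in $H^1(\Omega)$, to a quasiregular map which is
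constant on a disk, and hence everywhere. Testing \eqref{eq:pde} with functions
supported near $\partial\Omega$ would then show that a nontrivial combination
of $f_1$ and $f_2$ vanishes.
\end{proof}

Cauchy's formula splits $\Psi=I+S$ in $\Omega\setminus\overline\D$. Here $I$ is
the Cauchy integral of $\Psi|_{\partial\Omega}$, and $S$ is holomorphic in
$\C\setminus\overline\D$, with
\begin{equation}\label{eq:moments}
   S(z)=\sum_{j=0}^\infty s_jz^{-j-1}\quad(|z|>1)\,,\qquad
   s_j=\frac1{2\pi i}\oint_{\partial\Omega}\Psi(z)z^j\rmd z\,.
\end{equation}
The function $I$ and its derivatives are bounded within distance $1/(2L)$ of
$\D$. By the maximum principle, $|S|\leq C$ at all exterior points. The data
$y^\delta$ provide every moment $s_j$ of the two functions $S_1,S_2$ associated
with $f_1,f_2$, up to an error $C\delta$. We shall work with the vector
\[
   G=(S_1'',S_2'')^T .
\]

\begin{lemma}\label{Lem:upper}
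If an exterior point $z$ has distance at least $\rho\leq1/L$ from all vertices,
then $|G(z)|\leq C\rho^{-2}$.
\end{lemma}

\begin{proof}
For $\dist(z,\D)\geq\rho/(8L)$ this is Cauchy's estimate. Otherwise let
$y\in\partial\D$ be closest to $z$. By (ii) the disk $B(y,\rho/(2L))$ meets only
one edge. Let $z^*$ denote the mirror image of $z$ in this edge. On the exterior
half of the disk, $u(z)+ku(z^*)$ and $u(z)-u(z^*)$ are bounded harmonic
functions with vanishing Neumann and Dirichlet values on the edge,
respectively. Both extend to the disk by reflection, and so does the exterior
potential. The claim follows from the interior estimates for harmonic
functions.
\end{proof}

Now consider a vertex $x$ with interior angle $\pi-\omega$. By (ii) we have
$|\omega|\leq\pi-c$, and $B(x,\ell/L)$ meets only the two adjacent edges. Let
$e^{i\vartheta}$ be the direction which bisects the exterior sector, and put
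\[
   \zeta=e^{-i\vartheta}(z-x)\,,\qquad
   \mu=\frac{k-1}{k+1}\,,\qquad
   \eta=\frac1\pi\arcsin\frac{L-1}{L+1}<\frac12\,.
\]
The exterior sector is $|\arg\zeta|<(\pi+\omega)/2$. In $B(x,\ell/L)$ the
function $u-u(x)$ is a series of homogeneous solutions, whose angular parts are
orthogonal with respect to the weight $\sigma$; see \cite{BFI92} and
\cite[Section~3]{Hank24a}. They can be taken to be even or odd with respect to
the bisector. In the exterior sector they equal
$\operatorname{Re}\zeta^\gamma$ and $\operatorname{Re}(i\zeta^\gamma)$,
respectively, and the transmission conditions read
\begin{equation}\label{eq:roots}
   \sin\gamma\pi=\mu\sin\gamma\omega\quad\text{(even)}\,,\qquad
   \sin\gamma\pi=-\mu\sin\gamma\omega\quad\text{(odd)}\,.
\end{equation}

All positive roots lie within $\eta$ of an integer, and there is none in
$(0,1/2]$. At a root we have $|\cos\gamma\pi|\geq|\cos\gamma\omega|$, so the
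difference of the two sides decreases strictly through each root in
$(1/2,3/2)$. Hence each equation has exactly one root in this interval. We call
these roots $\gamma_e$ and $\gamma_o$, and note that all others are at least
$2-\eta$. So far $\omega=0$ is allowed. For $\omega\neq0$ we also write
$\gamma_1<\gamma_2$ for the two roots. Checking the signs of
$\sin\gamma\pi\mp|\mu|\sin\gamma|\omega|$ at the three bounds below gives
\begin{equation}\label{eq:gamma}
\begin{gathered}
   \frac{\pi}{\pi+|\omega|}<\gamma_1<1<\gamma_2<\frac{2\pi}{\pi+|\omega|}\,,\\
   |\mu|\sin\gamma_j|\omega|=|\sin\gamma_j\pi|\,,\qquad
   \gamma_1=\gamma_e\iff\mu\omega>0\,.
\end{gathered}
\end{equation}
Further, \eqref{eq:roots} implies $|\mu\sin\omega|\leq2\pi|\gamma_j-1|$, so that
\begin{equation}\label{eq:gap}
   |\gamma_j-1|\geq c\ell\,,\qquad j=1,2\,.
\end{equation}

\begin{lemma}\label{Lem:corner}
For every vertex $x$ there is a real $2\times2$ matrix $B$ with
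$\|B^{-1}\|\leq\ell^{-C}$, such that
\begin{equation}\label{eq:corner}
   B^{-1}G(z)=\frac1{(z-x)^2}
   \begin{bmatrix}\zeta^{\gamma_e}\\ i\zeta^{\gamma_o}\end{bmatrix}
   +O\bigl(\ell^{-C}|\zeta|^{-\eta}\bigr)
\end{equation}
for all exterior $z$ with $|\zeta|\leq\ell/(4L)$ and
$\dist(z,\D)\geq c_0|\zeta|$. Here $c_0>0$ is arbitrary, and the remainder
estimate depends on $c_0$.
\end{lemma}

\begin{proof}
Let $\rho=\ell/(2L)$, and let $\beta_e,\beta_o$ be the coefficients of the two
leading terms of $u$. By orthogonality the root mean square of the remaining
series on a circle $|\zeta|=t\leq\rho$ is at most $C(t/\rho)^{2-\eta}$. Interior
estimates therefore yield
\[
   S''(z)=\frac{\gamma_e(\gamma_e-1)\beta_e\,\zeta^{\gamma_e}
              +\gamma_o(\gamma_o-1)\beta_o\,i\zeta^{\gamma_o}}{(z-x)^2}
          +O\bigl(\ell^{-2}|\zeta|^{-\eta}\bigr)\,.
\]
The two real coefficients in the numerator are linear in $\xi$, and we define
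$B$ by equating them with $\xi^TB$. In view of \eqref{eq:gap} and
Lemma~\ref{Lem:qc} it remains to show that
\begin{equation}\label{eq:nondeg}
   |\beta_e|\rho^{\gamma_e}+|\beta_o|\rho^{\gamma_o}
   \geq c\,\osc_{B(x,\rho)}\Psi\,.
\end{equation}

Rescale $B(x,2\rho)$ to $B(0,2)$, rotate the bisector to the positive axis,
subtract $\Psi(x)$, and divide by the oscillation in \eqref{eq:nondeg}. By
Lemma~\ref{Lem:qc} the resulting maps are uniformly bounded and quasiconformal,
with oscillation one on the unit disk. Assume that \eqref{eq:nondeg} fails
along a sequence. Then a subsequence converges locally uniformly to an
injective map $\Psi^*$, which is a complex potential for a limiting sector,
possibly with $\omega=0$. The coefficients $\beta_e,\beta_o$ are integrals over
the unit circle against weights which depend continuously in $L^1$ on $k$ and
$\omega$, so they vanish for $\Psi^*$.

Thus $\Psi^*=\Psi_0+o(|\zeta|^\gamma)$ near the origin, where
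$\Psi_0=u_0+iv_0$ is a nontrivial homogeneous potential of degree $\gamma>3/2$.
The argument of $\Psi_0$ grows by $\gamma(\pi+\omega)$ across the exterior
sector, and that of $u_0+iv_0/k$ grows by $\gamma(\pi-\omega)$ across the
interior one. The arguments of these two functions differ by less than $\pi/2$.
Hence the argument of $\Psi_0$ grows by more than $2\pi\gamma-\pi>2\pi$ around
the origin. This contradicts the injectivity of $\Psi^*$.
\end{proof}

Relative to either of the two leading terms the remainder in \eqref{eq:corner}
is $O(\ell^{-C}|\zeta|^{\lambda})$, where
\[
   \lambda=1-2\eta>0\,.
\]
The expansion may be differentiated by Cauchy's estimate. Since $\gamma_1<1$,
we conclude that at the points considered in the lemma
\begin{equation}\label{eq:lower}
   |G(z)|\geq\ell^C|z-x|^{-1}\,,\qquad |G'(z)|\geq\ell^C|z-x|^{-2}\,,
\end{equation}
provided that $|z-x|\leq\ell^{C'}$ for a sufficiently large constant $C'$.

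%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytic continuation of the data}
\label{Sec:continuation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A \emph{chain} of length $J$ is a sequence of disks $B(z_j,\rho_j)$,
$j=1,\dots,J$, with
\[
   B(z_1,\rho_1/4)\subset\{|z|\geq2\}\,,\qquad
   B(z_{j+1},\rho_{j+1}/4)\subset B(z_j,\rho_j)\,.
\]
We call $B(z_j,2\rho_j)$ the \emph{doubled} disks. Given an integer $m\geq1$,
put $m_j=4^{J-j}m$. For a sequence $s$ of moments let
$P_0=\sum_{i<m_0}s_iz^{-i-1}$, and let $P_j$ be the Taylor polynomial of
$P_{j-1}$ at $z_j$ of degree $m_j-1$. The map $\T:s\mapsto P_J$ is linear and
costs $O(Jm_0^2)$ operations.

\begin{lemma}\label{Lem:chain}
Let $S$ be holomorphic with $|S|\leq K$ on an open set which contains
$\{|z|>1\}$ and the doubled disks, and let $S=\sum s_jz^{-j-1}$ for $|z|>1$. If
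$|\wh s_j-s_j|\leq\delta$ for all $j$, then
\[
   |\T\wh s-S|\leq4K\,2^{-m}+2^{m_0}\delta
   \qquad\text{on $B(z_J,\rho_J)$}\,.
\]
\end{lemma}

\begin{proof}
By Cauchy's estimate, the Taylor polynomial of degree $m_j-1$ of a function
bounded by $\varepsilon$ on $B(z_j,\rho_j/4)$ is bounded by
$4^{m_j}\varepsilon$ on $B(z_j,\rho_j)$. For exact moments we have
$|P_0-S|\leq K2^{-m_0}$ for $|z|\geq2$, and then, inductively,
\[
   |P_j-S|\leq2K2^{-m_j}+4^{m_j}\cdot4K2^{-4m_j}\leq4K2^{-m_j}
   \qquad\text{on $B(z_j,\rho_j)$}\,.
\]
The perturbation of $P_0$ is at most $\delta$ for $|z|\geq2$, and it is
amplified by at most $4^{m_1+\dots+m_J}\leq2^{m_0}$.
\end{proof}

We now fix the working scale
\[
   r=\ell^{\,a}\,.
\]
The exponent $a$ is a large constant, subject to finitely many lower bounds
that will come up as we proceed. All chains to be used have length at most
$C\log(1/r)$ and a last radius of at least $r^C$, and their doubled disks
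consist of exterior points. We can therefore choose $m=O(\log(1/r))$ with
$2^{-m}\leq r^4$, and such that the vector $\wh G$, obtained by differentiating
$\T\wh s$ twice for the two currents, satisfies
\begin{equation}\label{eq:Ghat}
   |\wh G-G|+|\wh G'-G'|\leq1\qquad\text{on $B(z_J,\rho_J/2)$}\,,
\end{equation}
provided that $\delta\leq\exp(-r^{-C})$. Since $J$ is logarithmic,
$m_0\leq r^{-C}$. This determines the size of $N$ in Theorem~\ref{Thm:main}.

The point is to find such chains while $\D$ is only partly known. Let
$b:[0,T]\to\partial\D$ be a counterclockwise parameterization by arc length
with $3\ell/4\leq T\leq5L$, and put $w(t)=\min\{t,T-t\}$. The curve $b$ may
overlap itself.

\begin{lemma}\label{Lem:route}
There is a constant $C_1\geq4L$ with the following property. Suppose that we
know $\varrho\leq1$ such that $\D\subset B(0,\varrho)$ and
$|b(\ell/2)|\geq\varrho-r^{1/3}$, and a polygonal curve $\wh b$ with
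$O(1/\ell)$ edges and $|\wh b-b|\leq r^2$. Let an exterior point $z$ and a
number $h$ be given, such that for some $t\in[\ell/2,T]$
\[
   r\leq h\leq w(t)/C_1\,,\qquad |z-b(t)|\leq2h\,,\qquad
   \dist(z,\D)\geq h/2\,.
\]
Then we can find, in $r^{-C}$ operations, a chain of length at most
$C\log(1/r)$ which ends with $B(z,h/8)$, and whose doubled disks have distance
at least $r^2$ from $\D$.
\end{lemma}

\begin{proof}
Call a disk \emph{safe} if its double has distance at least $2r^2$ from
$\wh b$, and lies either in $\{|z|\geq\varrho+r^2\}$ or in one of the disks
\[
   B\bigl(\wh b(t'),\,w(t')/L-2r^2\bigr)\,,\qquad t'\in[0,T]\cap r^2\mathbb Z\,.
\]
This can be tested with the information at hand. By (ii) every point of
$\partial\D$ which is not on $b$ has distance at least $w(t')/L$ from $b(t')$.
The double of a safe disk therefore has distance at least $r^2$ from all of
$\partial\D$. A chain of safe disks is connected and starts at exterior points,
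so it has the required distance from $\D$.

By (ii) the curve $\partial\D$ is a quasicircle. Its exterior thus has the
following two properties, with constants depending only on $L$;
cf.~\cite{GeHa12}. First, for $y\in\partial\D$ and $\rho>0$ there is a point
$A(y,\rho)\in B(y,\rho)$ at distance at least $c\rho$ from $\D$. Second, any two
exterior points $y,y'$ can be joined by a curve of length at most $C|y-y'|$
whose distance from $\D$ is at least $c\min\{\dist(y,\D),\dist(y',\D)\}$.

Go from $\ell/2$ to $t$ through parameters $t_j$, with steps $w(t_j)/C_1$ except
for a shorter last one. As $w\geq\min\{\ell/4,C_1r\}$ in between, this takes
$O(\log(1/r))$ steps. Consider the following list of points:
\begin{itemize}
\item the point of modulus $\varrho+\ell/C_1$ on the ray from the origin
through $b(\ell/2)$;
\item the points $A(b(t_j),w(t_j)/C_1)$;
\item the points $A(b(t),2^{-i}w(t)/C_1)$, $i=1,2,\dots$, down to the scale
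$h$;
\item the point $z$.
\end{itemize}
For any two consecutive points there are $t'$ and $\rho$ with
$cr\leq\rho\leq Cw(t')/C_1$, such that both points lie in $B(b(t'),C\rho)$ and
have distance at least $c\rho$ from $\D$. These constants do not depend on
$C_1$. By the second property, with modified constants, the same holds for a
connecting curve of length at most $C\rho$. If $C_1$ is large, all disks of
radius $c\rho$ centered on this curve are safe, and a bounded number of them
links the two points as required for a chain. The first point of the list is
reached along its ray with $O(\log(1/\ell))$ safe disks.

We have shown that a safe chain of length $O(\log(1/r))$ exists. All its radii
are at least $cr$, so its disks, except for the last one, can be taken to have
dyadic radii in $[r^2,1]$ and centers on a grid of mesh size $r^2$ in $B(0,4)$.
A breadth-first search among these $r^{-C}$ disks finds a safe chain which is
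no longer.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tracing the boundary of the polygon}
\label{Sec:tracing}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We first show how to read off the geometry of a vertex from the continued data
at a single nearby point.

\begin{lemma}\label{Lem:vertex}
Let $c_0>0$, let $x$ be a vertex, and let $|z-x|\leq2R$. Assume that
$B(z,2c_0R)$ consists of exterior points, and that $\wh G$ is holomorphic with
$|\wh G-G|\leq1$ on $B(z,c_0R)$. If $R\leq\ell^C$ with $C$ large enough
(depending on $c_0$), then $\wh G(z),\dots,\wh G'''(z)$ yield, in
$O(\log(1/R))$ operations, the sign of $\mu\omega$, the vertex $x$ up to an
error $R^{1+\lambda/2}$, and $\vartheta$, $|\omega|$, and $|\mu|$ up to errors
$R^{\lambda/2}$.
\end{lemma}

\begin{proof}
We write $O(\varepsilon)$ for any quantity bounded by $\ell^{-C}R^\lambda$. By
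Lemma~\ref{Lem:corner} the components of $B^{-1}\wh G$ are
\[
   g_e=(z-x)^{-2}\zeta^{\gamma_e}(1+O(\varepsilon))\,,\qquad
   g_o=i(z-x)^{-2}\zeta^{\gamma_o}(1+O(\varepsilon))
\]
throughout the disk, with holomorphic error terms. These may be differentiated
on smaller disks, at the cost of a factor $C/R$.

\emph{The position.} The Wronskian $W=\wh G_1\wh G_2'-\wh G_2\wh G_1'$ is a
constant multiple of $g_eg_o'-g_og_e'$. By \eqref{eq:gap} it is a nonzero
multiple of $(z-x)^{\gamma_e+\gamma_o-5}(1+O(\varepsilon))$. Hence
\[
   Q=\frac W{W'}=\frac{z-x}{\gamma_e+\gamma_o-5}\,(1+O(\varepsilon))\,,
\]
and $\wh x=z-Q(z)/Q'(z)$ differs from $x$ by $R\cdot O(\varepsilon)$.

\emph{The exponents.} Let $\phi=\arg\zeta$ at the center $z$. Then
$|\phi|\leq(\pi+\omega)/2-c$, while $(\gamma_2-\gamma_1)(\pi+|\omega|)<\pi$ by
\eqref{eq:gamma}. Therefore
\begin{equation}\label{eq:phi}
   (\gamma_2-\gamma_1)|\phi|\leq\pi/2-c\,.
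\end{equation}
Since $\arg(g_o/g_e)=\pi/2+(\gamma_o-\gamma_e)\phi+O(\varepsilon)$, the unit
numbers $g_e(z)/|g_e(z)|$ and $g_o(z)/|g_o(z)|$ form a well-conditioned basis
of $\C$ over the reals. In particular, there is a unique \emph{real}
$2\times2$ matrix $Z$ with
\[
   (z-\wh x)\,\wh G'(z)=Z\,\wh G(z)\,.
\]
With $B_0=B\operatorname{diag}(|g_e(z)|,|g_o(z)|)$ we have
\[
   B_0^{-1}ZB_0=\operatorname{diag}(\gamma_e-2,\gamma_o-2)+O(\varepsilon)\,.
\]
By \eqref{eq:gap} the eigenvalues of $Z$ are real and simple, and they provide
$\gamma_1$ and $\gamma_2$ up to $O(\varepsilon)$.

\emph{The bisector.} Let $\xi^{(1)},\xi^{(2)}$ be corresponding real left
eigenvectors of $Z$. Up to $O(\varepsilon)$, the vectors $B_0^T\xi^{(j)}$ point
along the coordinate axes. Consequently, modulo $\pi$,
\[
   \psi_j:=\arg\bigl((z-\wh x)^2\,\xi^{(j)}\cdot\wh G(z)\bigr)
   =\gamma_j\phi+O(\varepsilon)+
   \begin{cases}0\,,&\gamma_j=\gamma_e\,,\\ \pi/2\,,&\gamma_j=\gamma_o\,.
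   \end{cases}
\]
In either case $\psi_2-\psi_1-\pi/2=(\gamma_2-\gamma_1)\phi+O(\varepsilon)$
modulo $\pi$. By \eqref{eq:phi} and \eqref{eq:gap} this determines $\phi$, and
hence $\vartheta=\arg(z-x)-\phi$, up to $O(\varepsilon)$. Then
$\psi_1-\gamma_1\phi$ tells whether $\gamma_1=\gamma_e$, which by
\eqref{eq:gamma} gives the sign of $\mu\omega$.

\emph{The angle and the contrast.} By \eqref{eq:gamma} and \eqref{eq:gap} we
have $\sin\gamma_j|\omega|\geq c\ell$, and $t=|\omega|$ solves
\[
   \frac{\sin\gamma_2t}{\sin\gamma_1t}=\frac{|\sin\gamma_2\pi|}{\sin\gamma_1\pi}
   \,,\qquad 0<t<\pi/\gamma_2\,.
\]
The logarithmic derivative of the left-hand side is
\[
   \gamma_2\cot\gamma_2t-\gamma_1\cot\gamma_1t
   \leq-(\gamma_2^2-\gamma_1^2)\,t/3\leq-c\ell t\,,
\]
because all nonconstant terms of the power series of $y\cot y$ are negative.
Replacing the exponents by their approximations changes both sides at
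$t=|\omega|\geq\ell$ by a relative error $O(\varepsilon)$. Bisection therefore
provides $|\omega|$ up to $O(\varepsilon)$, and then so does \eqref{eq:gamma}
for $|\mu|$. Finally, $\ell^{-C}R^\lambda\leq R^{\lambda/2}$ under our
assumption on $R$.
\end{proof}

The lemma can be iterated. Put $R'=R^{1+\lambda/4}$ and
$z'=\wh x+R'e^{i\wh\vartheta}$. Move from $z$ along a circle about $\wh x$
through the angle $-\phi$, with $\phi$ as computed in the proof, and then
radially to $z'$. Since $|\wh x-x|\leq R^{\lambda/4}R'$, this path stays in the
exterior sector, and its distance from $\D$ is comparable to its distance from
$x$. A chain ending at $z$ can thus be prolonged to $z'$ by $O(\log(1/R))$
disks, and Lemma~\ref{Lem:vertex} applies at $z'$ with $R'$ in place of $R$.
Starting from $R=r^{1/4}$, a bounded number of repetitions reduces all errors to
$r^4$. We refer to this procedure as \emph{identifying} the vertex.

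Vertices are detected by a threshold. We say that an exterior point $z$ where
\eqref{eq:Ghat} holds raises an \emph{alarm}, if $|\wh G(z)|>r^{-3/4}$. For $a$
large, Lemma~\ref{Lem:upper} and \eqref{eq:lower} show the following:
\begin{itemize}
\item[(A)] If $z$ raises an alarm, then there is a vertex within distance
$r^{1/3}$ of $z$.
\item[(B)] If $\dist(z,\D)\geq r/2$ and there is a vertex within distance
$(C_1+5)r$ of $z$, then $z$ raises an alarm.
\end{itemize}

\begin{proposition}\label{Prop:trace}
If $\delta\leq\exp(-r^{-C})$, then $r^{-C}$ moments and $r^{-C}$ operations
suffice to determine $n$, and to determine all vertices, the directions of all
edges, and $k$, up to errors $Cr^4$.
\end{proposition}

\begin{proof}
\emph{The first vertex.} For $t=1,1-r,1-2r,\dots$ test equispaced points on the
circle $|z|=t$ with spacing at most $r$, until an alarm is raised. Let
$t_*=\max_i|x_i|$. As long as $t\geq t_*+r$, each test point is reached by a
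radial chain of length $O(\log(1/r))$, whose doubled disks lie in $|z|>t-r$. If
also $t<t_*+2r$, then one of the test points is within $3r$ of a vertex and
raises an alarm by (B). The search therefore stops at a point $z_*$ with
$\varrho:=|z_*|\geq t_*+r$. By (A) there is a vertex within $r^{1/3}$ of $z_*$.
We call it $x_1$ and identify it, starting from the point of modulus
$\varrho+r^{1/4}$ on the ray through $z_*$.

This vertex is convex. Otherwise the interior sector would have an opening of
at least $\pi+\ell$, and $\overline\D$ would contain a point of modulus at least
$|x_1|+c\ell^2>\varrho$. Hence $\omega_1>0$, and we obtain the sign of $\mu$,
and with it an approximation of $k$. At all later vertices the sign of
$\mu\omega$ yields the sign of $\omega$. The two edges emanate from an
identified vertex in the directions $\vartheta\pm(\pi+\omega)/2$, the upper sign
belonging to the next edge in counterclockwise order.

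\emph{From one vertex to the next.} Suppose that $x_1,\dots,x_i$ have been
identified. Let $b$ start on the last edge, at distance $\ell/2$ from $x_1$. As
$n\leq4L/\ell$, we know $b$ up to an error $O(r^3)$, as far as $x_i$ and along
the edge which leaves $x_i$, except that we do not know where this edge ends.
Let $\tau$ be its direction and $\nu=-i\tau$ its exterior normal. Beginning with
$j=\lceil\ell/(4r)\rceil$, we test the points
\begin{equation}\label{eq:march}
   z^{(j)}=\wh x_i+jr\,\wh\tau+r\,\wh\nu
\end{equation}
for increasing $j$, until an alarm is raised. We claim that
\begin{equation}\label{eq:invariant}
   |x_{i+1}-x_i|\geq(j+C_1)r
\end{equation}
whenever $z^{(j)}$ is to be tested. For the first $j$ this follows from (iii).
Assume that it holds for $j$. Then the foot point $x_i+jr\tau$ has distance at
least $C_1r$ from both ends of the edge. By (ii) its distance from all other
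edges is at least $4r$, so $z^{(j)}$ is exterior with
$\dist(z^{(j)},\D)\geq r/2$. Let $b$ end at distance $C_1r$ beyond the foot
point. Lemma~\ref{Lem:route} with $h=r$ provides a chain to $z^{(j)}$, and the
test can be carried out. If there is no alarm, then
$|z^{(j)}-x_{i+1}|>(C_1+5)r$ by (B), and \eqref{eq:invariant} holds for $j+1$.

It follows that an alarm is raised after $O(1/r)$ tests. By (A) and (ii) a
vertex is then within arc length $2Lr^{1/3}$ of the foot point, and this can
only be $x_{i+1}$. Now go back along the edge by $R=r^{1/4}$, and outwards to
the height $h=R/C_1$ above it. The resulting point is reached by
Lemma~\ref{Lem:route}, and it satisfies the assumptions of
Lemma~\ref{Lem:vertex} with $c_0=1/(16C_1)$. So we can identify $x_{i+1}$. Note
that the errors do not accumulate, since every vertex is identified afresh from
the data.

Distinct vertices are at least $\ell/L$ apart. We stop when the new vertex is
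within $\ell/(2L)$ of $\wh x_1$, and this happens exactly for $i=n$. In total we
have used $r^{-C}$ chains, each of the kind specified before \eqref{eq:Ghat}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Newton-type iteration for the vertices}
\label{Sec:Newton}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
According to \cite[Section~4]{Hank24a} the shape derivative of $u$ in the
direction of a vector field $H$ is $\dot u_H-H\cdot\nabla u$, where $\dot u_H$
is the material derivative. Near a vertex the second term is the more singular
one, and to leading order it involves the displacement of this vertex only.
Keeping just this term makes the Jacobian diagonal.

With each vertex we associate the point
\[
   z_i=\wh x_i+C_1r\,\wh\tau_i+r\,\wh\nu_i\,,
\]
where $\wh\tau_i$ and $\wh\nu_i$ belong to the edge leaving $x_i$, as computed
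in the first stage. Then $|z_i-x_i|\leq Cr$ and $\dist(z_i,\D)\geq r/2$.
Lemma~\ref{Lem:route}, with $b$ ending at distance $\ell/2$ beyond $x_i$, yields
a chain to $B(z_i,r/8)$. We select the current for which the corresponding
component of $\wh G'(z_i)$ has the larger modulus, and call this component
$p_i$. In the estimates at $z_i$ below, $G$ and $\Psi$ refer to the selected
current. By \eqref{eq:lower} and \eqref{eq:Ghat},
\begin{equation}\label{eq:pivot}
   |p_i|\geq\ell^Cr^{-2}\,,\qquad |p_i-G'(z_i)|\leq1\,.
\end{equation}
For data $y=(y_1,y_2)$ let $g_i[y]$ be the value $\wh G(z_i)$ which is computed
from $y$ with this chain, and let $E[y]=\int_{\partial\Omega}f_1y_1\rmd s$. All
these choices are made once.

Given an approximation $(\wt\D,\wt k)$ with vertices $\wt x_i$, we solve the
forward problem to obtain $\wt y=\Lambda(\wt\D,\wt k)$ and
$\wt e=\int_{\wt\D}|\nabla\wt u_1|^2\rmd x$, and we update
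\begin{equation}\label{eq:iteration}
   \wt x_i\ \leftarrow\ \wt x_i+\frac{g_i[\wt y]-g_i[y^\delta]}{p_i}\,,\qquad
   \wt k\ \leftarrow\ \wt k+\frac{E[\wt y]-E[y^\delta]}{\wt e}\,.
\end{equation}
The error will be measured by
\[
   \mathcal E=d+\theta|\kappa|\,,\qquad
   d_i=\wt x_i-x_i\,,\quad d=\max_i|d_i|\,,\quad
   \kappa=\wt k-k\,,\quad \theta=r^{\alpha/2}.
\]

\begin{proposition}\label{Prop:contraction}
If $\mathcal E\leq r^3$, then the error after the update \eqref{eq:iteration}
is at most $\mathcal E/2+\ell^{-C}2^{m_0}\delta$, where $m_0$ refers to the
longest of the $n$ chains.
\end{proposition}

\begin{proof}
For $a$ large we have $\theta\leq\ell$, and hence
\[
   q:=d/\ell+|\kappa|\ \leq\ \mathcal E/\theta\ \leq\ r^{5/2}.
\]
Interpolate the displacements $d_i$ linearly along the edges. By (ii), (iii),
and Kirszbraun's theorem, the interpolant extends to a vector field $H$ with
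$\|H\|_{W^{1,\infty}}\leq Cd/\ell$ which vanishes at distance $1/(2L)$ or more
from $\D$. Then $\Phi=\mathrm{id}+H$ is a bi-Lipschitz map of $\Omega$ onto
itself, which takes $\D$ onto $\wt\D$. As in \cite{BMPS18,Hank24a}, the function
$u^*=\wt u\circ\Phi$ solves \eqref{eq:pde} with a symmetric matrix conductivity
\begin{equation}\label{eq:sigmastar}
   \sigma^*=\sigma+\kappa\chi_\D+O(d/\ell)\,.
\end{equation}
Since $\nabla\cdot(\sigma^*\nabla(u^*-u))=\nabla\cdot((\sigma-\sigma^*)\nabla
u)$, the estimate \eqref{eq:Meyers} gives
$\|u^*-u\|_{W^{1,p}(\Omega)}\leq Cq$. The gradient of $\wt v\circ\Phi$ is
$\sigma^*\nabla u^*$, rotated by a right angle. Therefore
\begin{equation}\label{eq:material}
   \|\wt\Psi\circ\Phi-\Psi\|_{C^\alpha(\overline\Omega)}\leq Cq\,.
\end{equation}
In particular, $\wt I-I$ and its derivatives are $O(q)$ within distance $1/(2L)$
of $\D$.

\emph{The vertices.} On $B(z_i,r/4)$ we have $|H-d_i|\leq Crq$. In a
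neighborhood of this disk $|\wt\Psi'|\leq Cr^{\alpha-1}$, because $\wt\Psi$ is
holomorphic and H\"older continuous there. Together with \eqref{eq:material}
this shows that the holomorphic function $\wt\Psi(\cdot+d_i)-\Psi$ has
oscillation at most $Cr^\alpha q$ on the disk. Its second derivative at
$z_i-d_i$ is thus $O(r^{\alpha-2}q)$. Expanding $G(z_i-d_i)$ about $z_i$ we
obtain
\begin{equation}\label{eq:diagonal}
   \wt G(z_i)-G(z_i)=-d_i\,G'(z_i)+O\bigl(r^{\alpha-2}q+r^{-4}d^2\bigr)\,.
\end{equation}

At points with distance at least $r^2$ from $\D$ there holds
$|\wt S-S|\leq Cr^{-2}q$. Near $\D$ this follows from \eqref{eq:material} and
$|\wt\Psi'|\leq Cr^{-2}$, and elsewhere from the maximum principle. We now
apply Lemma~\ref{Lem:chain} to the \emph{difference} $\wt S-S$. Since
$2^{-m}\leq r^4$, this yields
\[
   g_i[\wt y]-g_i[y^\delta]=\wt G(z_i)-G(z_i)
   +O\bigl(q+r^{-2}2^{m_0}\delta\bigr)\,.
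\]
Combining this with \eqref{eq:diagonal} and \eqref{eq:pivot}, we see that the
new vertex errors are bounded by
\begin{equation}\label{eq:newd}
   \ell^{-C}\bigl(r^\alpha q+r^{-2}d^2+r^2d+2^{m_0}\delta\bigr)
   \ \leq\ \ell^{-C}\bigl(3\theta\,\mathcal E+2^{m_0}\delta\bigr)\,.
\end{equation}

\emph{The conductivity.} The polygon contains a disk of radius $c\ell$.
Lemma~\ref{Lem:qc} therefore implies that
$e=\int_\D|\nabla u_1|^2\rmd x\geq\ell^C$. We have $\wt e=e+O(q)$, and the weak
forms of the two equations for $u_1$ and $u_1^*$, together with
\eqref{eq:sigmastar}, give
\[
   E[\wt y]-E[\Lambda(\D,k)]
   =\int_\Omega(\sigma-\sigma^*)\nabla u_1\cdot\nabla u_1^*\rmd x
   =-\kappa e+O(d/\ell+q^2)\,.
\]
The new error in $k$ is thus at most $\ell^{-C}(d+q^2+\delta)$. After
multiplication by $\theta$ this is bounded by
$\ell^{-C}((\theta+q)\mathcal E+\delta)$. Adding \eqref{eq:newd} and choosing
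$a$ large proves the assertion.
\end{proof}

\medskip
\noindent\emph{Proof of Theorem~\ref{Thm:main}.}
The constants are fixed in the following order: first $C_1$, then the constants
in Lemmas~\ref{Lem:corner} and \ref{Lem:vertex} and in \eqref{eq:newd}, then
$a$, then the bounds for the chains and for $m$, and finally $M$. Since
$r=\ell^a$, every bound of the form $r^{-C}$ is at most $N=\ell^{-M}$ for $M$
large.

Proposition~\ref{Prop:trace} provides an initial guess with
$\mathcal E\leq r^3$. As $\delta\leq e^{-N}$, we have
$\ell^{-C}2^{m_0}\delta\leq r^3/2$. By Proposition~\ref{Prop:contraction} all
iterates \eqref{eq:iteration} satisfy $\mathcal E\leq r^3$, and after $j$ steps
\[
   \mathcal E\leq2^{-j}r^3+2\ell^{-C}2^{m_0}\delta\,.
\]
Take $j=\lceil\log_2(1/\delta)\rceil$ and divide by $\theta$. This gives
\eqref{eq:main} for $M$ large. The data enter only through $E[y^\delta]$ and
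$r^{-C}$ moments \eqref{eq:moments}. Each step of the iteration requires these
functionals and $\wt e$ for one polygon, and $r^{-C}$ further operations.
\hfill$\Box$

\begin{remark}\rm
The first stage solves no differential equation. The second one contracts on a
ball of radius $r^3=\ell^{3a}$, regardless of the size of the Lipschitz
constant. The reason is that the exponential ill-conditioning is confined to
the fixed continuation operators $\T$, which act as a preconditioner on the
data. Both currents are essential for the first stage, because
Lemma~\ref{Lem:vertex} has to separate the two leading singular terms.
\hfill$\diamond$
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A lower bound for the Lipschitz constant}
\label{Sec:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Exponential instability is a familiar feature of the conductivity problem;
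cf.~Di~Cristo and Rondi~\cite{DiRo03} and Rondi~\cite{Rond06}. For polygons it
can be seen from a symmetry argument, and it persists when all currents are
applied.

\begin{proposition}\label{Prop:lower}
Let $\Omega$ be the unit disk and $k=2$. For $n\geq4$ let $\D$ be a regular
$n$-gon inscribed in the circle $|z|=1/2$, and let $\wt\D$ be its rotation by
$\pi/n$. For a fixed sufficiently large $L$ both inclusions belong to $\A_\ell$
with $\ell=2/n$, and $d_H(\partial\D,\partial\wt\D)\geq cn^{-2}$. Their
Neumann-Dirichlet operators differ by at most $C\sqrt n\,2^{-n}$ in the operator
norm on $L^2(\partial\Omega)$.
\end{proposition}

\begin{proof}
The geometric assertions are elementary. Subtract the Neumann-Dirichlet
operator of the homogeneous disk from that of $\D$, and let $\Lambda_{jl}$ be
the entries of the difference in the basis $e^{ij\theta}$, $j\neq0$. By the
energy estimate, $|\Lambda_{jl}|$ is at most a constant times the product of
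the $L^2(\D)$ norms of the gradients of the two background potentials. Hence
$|\Lambda_{jl}|\leq C2^{-|j|-|l|}$. The symmetry of $\D$ implies that
$\Lambda_{jl}=0$ unless $n$ divides $j-l$, and the rotation multiplies
$\Lambda_{jl}$ by $e^{\pm i\pi(j-l)/n}$. So the two matrices agree, except
possibly for $|j|+|l|\geq n$. The claim follows by estimating the
Hilbert-Schmidt norm of their difference.
\end{proof}

Accordingly, the constant in Corollary~\ref{Cor:Lipschitz} is at least
$\exp(c/\ell)$ for small $\ell$ in this example. Moreover, the vertex sets of
$\D$ and $\wt\D$ are about $1/n$ apart, so no method can locate the vertices to
within a small fraction of the edge length, unless $\delta\leq\exp(-c/\ell)$.
The noise threshold and the error bound of Theorem~\ref{Thm:main} are therefore
of the right type. We do not know the best value of the exponent $M$, nor how
it depends on $L$.

\begin{thebibliography}{99}

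\bibitem{AlSa22}
{\sc G.S.~Alberti and M.~Santacesaria},
Infinite-dimensional inverse problems with finite measurements,
{\em Arch. Ration. Mech. Anal.} {\bf 243} (2022), pp.~1--31.

\bibitem{AlNe01}
{\sc G.~Alessandrini and V.~Nesi},
Univalent $\sigma$-harmonic mappings,
{\em Arch. Ration. Mech. Anal.} {\bf 158} (2001), pp.~155--171.

\bibitem{AIM09}
{\sc K.~Astala, T.~Iwaniec, and G.~Martin},
{\em Elliptic Partial Differential Equations and Quasiconformal Mappings in the
Plane}, Princeton University Press, Princeton, 2009.

\bibitem{BFS94}
{\sc B.~Barcel\'o, E.~Fabes, and J.K.~Seo},
The inverse conductivity problem with one measurement: uniqueness for convex
polyhedra, {\em Proc. Amer. Math. Soc.} {\bf 122} (1994), pp.~183--189.

\bibitem{BFI92}
{\sc H.~Bellout, A.~Friedman, and V.~Isakov},
Stability for an inverse problem in potential theory,
{\em Trans. Amer. Math. Soc.} {\bf 332} (1992), pp.~271--296.

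\bibitem{BeFr22}
{\sc E.~Beretta and E.~Francini},
Global Lipschitz stability estimates for polygonal conductivity inclusions from
boundary measurements, {\em Appl. Anal.} {\bf 101} (2022), pp.~3536--3549.

\bibitem{BMPS18}
{\sc E.~Beretta, S.~Micheletti, S.~Perotto, and M.~Santacesaria},
Reconstruction of a piecewise constant conductivity on a polygonal partition
via shape optimization in EIT,
{\em J. Comput. Phys.} {\bf 353} (2018), pp.~264--280.

\bibitem{Dai26}
{\sc T.~Dai},
Lipschitz stability in the simultaneous determination of polygonal inclusions
and constant conductivities, arXiv:2604.27278 (2026).

\bibitem{HQS12}
{\sc M.V.~de~Hoop, L.~Qiu, and O.~Scherzer},
Local analysis of inverse problems: H\"older stability and iterative
reconstruction, {\em Inverse Problems} {\bf 28} (2012), 045001.

\bibitem{DiRo03}
{\sc M.~Di~Cristo and L.~Rondi},
Examples of exponential instability for inverse inclusion and scattering
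problems, {\em Inverse Problems} {\bf 19} (2003), pp.~685--701.

\bibitem{FrIs89}
{\sc A.~Friedman and V.~Isakov},
On the uniqueness in the inverse conductivity problem with one measurement,
{\em Indiana Univ. Math. J.} {\bf 38} (1989), pp.~563--579.

\bibitem{GeHa12}
{\sc F.W.~Gehring and K.~Hag},
{\em The Ubiquitous Quasidisk}, American Mathematical Society, Providence,
2012.

\bibitem{Hank24a}
{\sc M.~Hanke},
On the shape derivative of polygonal inclusions in the conductivity problem,
arXiv preprint (2024).

\bibitem{Hank24b}
{\sc M.~Hanke},
Lipschitz stability of an inverse conductivity problem with two Cauchy data
pairs, arXiv:2402.04651 (2024).

\bibitem{HHR08}
{\sc M.~Hanke, N.~Hyv\"onen, and S.~Reusswig},
Convex source support and its application to electric impedance tomography,
{\em SIAM J. Imaging Sci.} {\bf 1} (2008), pp.~364--378.

\bibitem{Henr66}
{\sc P.~Henrici},
An algorithm for analytic continuation,
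{\em SIAM J. Numer. Anal.} {\bf 3} (1966), pp.~67--78.

\bibitem{HeRu98}
{\sc F.~Hettlich and W.~Rundell},
The determination of a discontinuity in a conductivity from a single boundary
measurement, {\em Inverse Problems} {\bf 14} (1998), pp.~67--82.

\bibitem{Ikeh00}
{\sc M.~Ikehata},
On reconstruction in the inverse conductivity problem with one measurement,
{\em Inverse Problems} {\bf 16} (2000), pp.~785--793.

\bibitem{LiTs20}
{\sc H.~Liu and C.-H.~Tsou},
Stable determination of polygonal inclusions in Calder\'on's problem by a
single partial boundary measurement,
{\em Inverse Problems} {\bf 36} (2020), 085010.

\bibitem{Meye63}
{\sc N.G.~Meyers},
An $L^p$-estimate for the gradient of solutions of second order elliptic
divergence equations,
{\em Ann. Scuola Norm. Sup. Pisa} {\bf 17} (1963), pp.~189--206.

\bibitem{Rond06}
{\sc L.~Rondi},
A remark on a paper by Alessandrini and Vessella,
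{\em Adv. in Appl. Math.} {\bf 36} (2006), pp.~67--69.

\bibitem{Seo96}
{\sc J.K.~Seo},
On the uniqueness in the inverse conductivity problem,
{\em J. Fourier Anal. Appl.} {\bf 2} (1996), pp.~227--235.

\bibitem{Tsou26}
{\sc C.-H.~Tsou},
On the stability of inverse conductivity problem for polyhedral inclusions
under a single measurement, arXiv:2605.17484 (2026).

\end{thebibliography}

\end{document}
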